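\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{\bf Bergman duality and a characterization of bounded symmetric domains among circular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loi, Mossa and Zuddas asked whether a Bergman complete bounded domain must be symmetric if a multiple of its Bergman dual is induced by a finite dimensional projective space. For a circular domain this hypothesis makes the Bergman kernel a negative power of a polynomial. We prove that the domain is symmetric whenever each irreducible factor of that polynomial vanishes on an open piece of the boundary. This gives a converse to the classical kernel formula for Cartan domains. With no assumption on the factors, we answer the question affirmatively for Reinhardt domains, for smoothly bounded circular domains and for circular domains in $\C^2$.
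\end{abstract}

\section{Introduction}

The Bergman kernel of an irreducible bounded symmetric domain, in its circular realization, is a constant times $N(z,\bar w)^{-\gamma}$. Here $\gamma$ is the genus and $N$ is the generic norm, an irreducible polynomial for which $N(-z,\bar z)$ is a sum of squared moduli of polynomials (see \cite{FK,Lo}). This sum of squares describes the projective embedding of the compact dual. We study the converse.

Throughout, $\Omega\subset\C^n$ is a bounded circular domain containing the origin, $g$ is its Bergman metric, and $K$ is its Bergman kernel multiplied by $\Vol(\Omega)$, so that $K(z,0)=1$. Following Loi, Mossa and Zuddas \cite{LMZ1,LMZ2}, the \emph{Bergman dual} $g^*$ is the K\"ahler metric near $0$ with potential $-\log K(z,-z)$. A metric is \emph{finitely projectively induced} if it is the pullback of the Fubini--Study metric under a holomorphic map into a finite dimensional projective space.

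Question 3 of \cite{LMZ2} asks whether a bounded domain with complete Bergman metric must be symmetric if it has a Bergman dual and $\alpha g^*$ is finitely projectively induced for some $\alpha>0$. A circular domain always has a Bergman dual, and the hypothesis then says that
\begin{equation}\label{Q}
K(z,w)^{-\alpha}=Q(z,\bar w),\qquad Q(-z,\bar z)=1+\sum_{a=1}^m|f_a(z)|^2
\end{equation}
for polynomials $Q(z,\zeta)$ and $f_a(z)$ (Lemma \ref{basic}). We call an irreducible factor $P$ of $Q$ in $\C[z,\zeta]$ a \emph{boundary factor} if $P(z,\bar z)$ vanishes on a nonempty relatively open subset of $\partial\Omega$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $\Omega\subset\C^n$ be a bounded circular domain containing the origin whose Bergman metric is complete. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\Omega$ is a bounded symmetric domain;
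\item[(ii)] $\alpha g^*$ is finitely projectively induced for some $\alpha>0$, and every irreducible factor of $Q$ is a boundary factor.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item[(a)] The implication (i) $\Rightarrow$ (ii) is classical. By H.~Cartan's linearity theorem, $\Omega$ is linearly equivalent to a product of Cartan domains. With $\alpha=1$, the polynomial $Q$ is a product of powers of their generic norms.

\item[(b)] The question was answered for Cartan--Hartogs domains in \cite{LMZ2}, using the explicit formula for their kernels. Here $\Omega$ is not assumed to have any automorphism other than the rotations $z\mapsto e^{i\theta}z$.

\item[(c)] Lu's theorem \cite{Lu} and its extensions by Loi and Palmieri \cite{LP} and by Ebenfelt, Treuer and Xiao \cite{ETX} recognize a symmetric domain from the assumption that $g$ is locally symmetric. Palmieri \cite{Pa} studies Bergman metrics induced by a finite dimensional ball. Condition (ii) contains no curvature equation and allows domains of any rank. In particular the Einstein equation, which is a hypothesis in the related conjecture of \cite{LMZ1}, is here a conclusion.

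\item[(d)] The proof compares two pieces of information about the decay of $K(z,-z)$ at infinity. The reproducing property gives an exact integral identity, which prevents fast decay (Lemma \ref{trace}). The Levi rank of the boundary gives an estimate in the opposite direction (Lemmas \ref{exponent} and \ref{rank}). The two meet exactly, and the case of equality yields the Einstein equation. Bounding Hessian minors along a hypersurface by a rank is an idea of B.~Segre for Gauss maps, developed by Zak \cite{Za}; we use a Hermitian version of it.
\end{enumerate}

Our second theorem removes the assumption on the factors for three classes of domains.

\begin{theorem}\label{second}
Let $\Omega\subset\C^n$ be a bounded circular domain containing the origin whose Bergman metric is complete, and let $\alpha g^*$ be finitely projectively induced for some $\alpha>0$. Then $\Omega$ is a bounded symmetric domain in each of the following cases:
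\begin{enumerate}
\item[1)] $\partial\Omega$ is $C^\infty$-smooth along a dense connected relatively open subset that contains a strongly pseudoconvex point;
\item[2)] $\Omega$ is a Reinhardt domain;
\item[3)] $n=2$.
\end{enumerate}
\end{theorem}

Case 1) includes the smoothly bounded domains and the Cartan--Hartogs domains. We do not settle the question of \cite{LMZ2} in full. It remains open for non-circular domains, and for those circular domains of dimension at least three that are covered by neither theorem.

The assumption on the factors is automatic when there is only one factor, so Theorem \ref{main} gives the converse to the formula we began with.

\begin{cor}\label{cartan}
A bounded circular domain containing the origin, with complete Bergman metric, is an irreducible bounded symmetric domain if and only if $K(z,w)=N(z,\bar w)^{-\gamma}$ for some $\gamma>0$ and some irreducible polynomial $N$ such that $N(-z,\bar z)$ is a sum of squared moduli of polynomials.
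\end{cor}

\section{Bergman kernels that are powers of a polynomial}

From now on $g$ is complete and $\alpha g^*$ is finitely projectively induced. Put $\beta=1/\alpha$. Completeness implies that $\Omega$ is pseudoconvex \cite{Br}. Holomorphic functions on $\Omega$ extend to its balanced hull by their homogeneous expansions, so $\Omega$ is balanced. Write $\Omega=\{\mu<1\}$, where $\mu$ is the Minkowski function. We have $K=\sum_jK_j$, where $K_j/\Vol(\Omega)$ is the reproducing kernel of the space of homogeneous polynomials of degree $j$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[1)] Formula \eqref{Q} holds near $0$ with linearly independent homogeneous polynomials $f_a$ of positive degree, whose span contains all linear forms. Moreover, $Q(cz,\zeta)=Q(z,c\zeta)$ for $c\in\C$.
\item[2)] $Q(z,\bar w)\ne0$ and $K=Q^{-\beta}$ on $\Omega\times\Omega$, and $Q(z,\bar z)=0$ on $\partial\Omega$.
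\item[3)] $\mu$ is continuous.
\end{enumerate}
\end{lem}

\begin{proof}
1) After a unitary transformation, the map that induces $\alpha g^*$ is $[1:f]$ with $f(0)=0$. Both $\log(1+|f|^2)$ and $-\alpha\log K(z,-z)$ are potentials of $\alpha g^*$ without purely holomorphic or antiholomorphic terms. Hence both equal Calabi's diastasis \cite{Ca}. The Hermitian matrix of Taylor coefficients of $K(z,-z)^{-\alpha}$ is therefore semipositive and of finite rank. It is block diagonal with respect to the degree, so only finitely many blocks are nonzero. The block of degree one is $\alpha K_1$, which is definite. Diagonalizing the blocks gives 1).

2) The identity $\alpha Q\,dK+K\,dQ=0$ continues analytically to $\Omega\times\Omega$. Thus $|K|^\alpha|Q|=1$ on the connected dense set where $KQ\neq0$, and by continuity everywhere. Suppose that $Q(p,\bar p)\ne0$ for some $p\in\partial\Omega$. Then $g$ is bounded near $p$. A short segment from a point of $\Omega$ near $p$ to a nearest boundary point has finite length, which contradicts completeness.

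3) Let $z\neq 0$. By 2), the polynomial $t\mapsto Q(tz,\bar z)$ has no zero in $|t|<\mu(z)^{-2}$ and vanishes at $t=\mu(z)^{-2}$. So $\mu(z)^2$ is the largest modulus of a root of the monic polynomial $x^DQ(z/x,\bar z)$, where $D$ is the degree of $Q$ in $z$. This is a continuous function of $z$.
\end{proof}

Let $P_i$ be the distinct irreducible factors of $Q$, normalized by $P_i(0,0)=1$. Then
\[
K=\prod_iP_i^{-b_i},\qquad b_i>0 .
\]
The connected group $(z,\zeta)\mapsto(cz,\zeta/c)$ preserves $Q$, and hence each $P_i$. In particular $P_i(0,\zeta)=1$. Let $\mathcal B$ be the set of indices of the boundary factors and put
\[
R=\prod_{i\in\mathcal B}P_i=1+R_1+R_2+\cdots ,
\]
where $R_d$ has bidegree $(d,d)$. The other factors vanish on nowhere dense subsets of $\partial\Omega$, so $R(z,\bar z)=0$ on all of $\partial\Omega$. Consequently,
\begin{equation}\label{nonconst}
R(e,\cdot)\ \text{is nonconstant for every } e\ne0 .
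\end{equation}

Write
\[
P_i(tz,\zeta)=\prod_l\bigl(1-t\lambda_{il}(z,\zeta)\bigr).
\]
We call the algebraic functions $\lambda_{il}$ the \emph{roots} of $P_i$. The left side is irreducible in $\C[t,z,\zeta]$, because $z\mapsto tz$ is an automorphism of $\C[t^{\pm1},z,\zeta]$ and $t$ is not a factor. Hence the roots are generically distinct and are analytic continuations of one another. So the mixed Hessians
\[
H_{il}=\left(\frac{\partial^2\lambda_{il}}{\partial z_a\,\partial\zeta_b}\right)
\]
have a common generic rank, which we denote by $\rho_i$. A root $\lambda$ is homogeneous of degree one in each of $z$ and $\zeta$, so its mixed Hessian $H$ satisfies
\begin{equation}\label{euler}
H\zeta=\partial_z\lambda,\qquad H^{\mathsf T}z=\partial_\zeta\lambda,\qquad z^{\mathsf T}H\zeta=\lambda .
\end{equation}

\begin{lem}\label{exponent}
Let $S$ be a nonempty relatively open subset of $\partial\Omega$ on which $P_i(z,\bar z)$ vanishes. Near each point of a dense open subset of $S$, the boundary is real-analytic and its Levi form has constant rank $\rho_i-1$. Moreover,
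\[
b_i\ge\rho_i+1 .
\]
\end{lem}

\begin{proof}
The cone over $S$ is open in $\C^n$. A nonzero holomorphic function of $(z,\zeta)$ cannot vanish on an open subset of $\{\zeta=\bar z\}$. So for $p$ in a dense open subset of $S$, the roots of all the factors are distinct at $(p,\bar p)$ and their Hessians have the generic rank. By continuity, $\mu(z)^2=\lambda(z,\bar z)$ near $p$ for one root $\lambda$ of $P_i$. By \eqref{euler}, $p$ has length one for the Hermitian form $H(p,\bar p)$ and is orthogonal to the complex tangent space. Thus the Levi form has rank $\rho_i-1$.

The Levi form is semipositive. Let $\Lambda$ be the span of $p$ and of a $(\rho_i-1)$-dimensional space on which it is positive definite. Then $\Omega\cap\Lambda$ is a bounded pseudoconvex domain of dimension $\rho_i$ which is strongly pseudoconvex at $p$. By H\"ormander \cite[Theorem 3.5.1]{Ho}, its Bergman kernel at $(sp,sp)$ is at least $c(1-s)^{-\rho_i-1}$ as $s\uparrow1$. By Ohsawa and Takegoshi \cite{OT}, the $L^2$ holomorphic functions on $\Omega\cap\Lambda$ extend to $\Omega$ with a uniform bound on the norm, so $K(sp,sp)$ has a lower bound of the same order. On the other hand, $K(sp,sp)$ is comparable to $(1-s)^{-b_i}$.
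\end{proof}

Define the closed set
\[
Y=\{[e]\in\PP^{n-1}: R_d(e,\cdot)=0\ \text{for all } d\ge2\}.
\]
If $[e]\in Y$, then $R(te,\bar e)$ has degree one in $t$, so its zero $\mu(e)^{-2}$ is simple. The continuity of $\mu$ and the implicit function theorem give
\begin{equation}\label{smooth}
\mu\ \text{is smooth on the punctured cone over a neighbourhood of } Y.
\end{equation}

We next record what the reproducing property says about the function
\[
k(z):=Q(-z,\bar z)^{-\beta}=(1+|f(z)|^2)^{-\beta},\qquad z\in\C^n .
\]
For $v\in\C^n$ write $\partial_v=\sum v_a\,\partial/\partial z_a$.

\begin{lem}\label{trace}
Let $\ell$ be a linear form and let $\ell(v)=1$. Then for every $s>0$,
\[
\int_{s\Omega}\partial_v(\ell k)\,dV=\Vol(\Omega)\,\frac{s^{2n}}{(1+s^2)^{n+1}} .
\]
\end{lem}

\begin{proof}
On homogeneous polynomials of degree $j$, the operator $h\mapsto\partial_v(\ell h)=h+\ell\,\partial_vh$ has trace $(1+j/n)\binom{j+n-1}{j}=\binom{j+n}{j}$. Computing this trace in an orthonormal basis, we obtain
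\[
\int_\Omega\partial_v\bigl(\ell(z)K_j(z,z)\bigr)\,dV=\Vol(\Omega)\binom{j+n}{j}.
\]
Multiply by $t^j$ and sum. For small $|t|$ this gives
\[
\int_\Omega\partial_v\bigl(\ell(z)\,Q(tz,\bar z)^{-\beta}\bigr)\,dV=\Vol(\Omega)\,(1-t)^{-n-1}.
\]
By \eqref{Q}, $Q(tz,\bar z)\ge1$ for $t\le0$. So both sides are real-analytic on $(-\infty,0]$, and they agree there. Put $t=-s^2$ and replace $sz$ by $z$.
\end{proof}

\section{Pole orders at infinity}

By Hironaka's theorem there is a projective manifold $X\supset\C^n$ such that $X\setminus\C^n$ is a divisor with simple normal crossings and the maps $[1:z]$ and $[1:f]$ extend holomorphically to $X$. Fix an irreducible component $E$ of this divisor. The first map sends $E$ into the hyperplane at infinity $\PP^{n-1}$.

For a rational function $F$ of $z$, or of $(z,\zeta)$, let $\nu_E(F)$ be its pole order along $E$, or along $E\times\C^n$. Zeros count negatively. For a polynomial in $\zeta$, this is the largest pole order of a coefficient. Choose coordinates $y_1,\dots,y_n$ near a general point of $E$ with $E=\{y_1=0\}$, and put
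\[
D_1=y_1\frac{\partial}{\partial y_1},\qquad D_a=\frac{\partial}{\partial y_a}\quad(a\ge2),\qquad J=(D_az_b).
\]
Neither the $D_a$ nor the $\partial/\partial\zeta_b$ increase pole orders. We attach to $E$ the numbers
\begin{gather*}
\delta=\max_b\nu_E(z_b)>0,\qquad q_i=\nu_E(P_i)\ge0,\qquad A=\sum_ib_iq_i-\nu_E(\det J),\\
\Theta=\max\{\nu_E(\Delta):\Delta\ \text{a minor of } J\},\qquad \tau=\Theta-\nu_E(\det J)\ge0 .
\end{gather*}
The empty minor, equal to $1$, is included. We add a subscript $E$ when needed. By Cramer's rule the entries of $J^{-1}$ have pole order at most $\tau$, so
\begin{equation}\label{deriv}
\nu_E(\partial_vF)\le\nu_E(F)+\tau .
\end{equation}

Near a point of $X$ where the divisor at infinity is $\{\prod_Ey_E=0\}$, we have
\[
1+|z|\asymp\prod|y_E|^{-\delta_E},\qquad 1+|f|\asymp\prod|y_E|^{-\nu_E(Q)},\qquad k\,dV\asymp\prod|y_E|^{2A_E-2}\,dV(y).
\]
Therefore
\begin{equation}\label{integrable}
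\prod|y_E|^{-c_E}\,k\,dV\ \text{is locally integrable if } c_E<2A_E \text{ for each } E .
\end{equation}
By \eqref{deriv} we also have
\begin{equation}\label{logk}
|\partial_v\log k|\lesssim\frac{|\partial_vf|}{1+|f|}\lesssim\prod|y_E|^{-\tau_E}.
\end{equation}

Let $[e]$ be the image in $\PP^{n-1}$ of a general point of $E$. If $R_d(e,\cdot)\ne0$, then $\nu_E(R_d)=d\delta$. So \eqref{nonconst} gives
\begin{equation}\label{R}
\sum_{i\in\mathcal B}q_i\ge\delta,\qquad\text{and}\qquad\sum_{i\in\mathcal B}q_i\ge2\delta\ \text{ unless $E$ is mapped into } Y .
\end{equation}

The hypotheses that distinguish Theorems \ref{main} and \ref{second} are used only to verify the following condition:
\begin{equation}\label{H}\tag{H}
\Theta\le\sum_{i\in\mathcal B}\rho_iq_i\qquad\text{for every } E .
\end{equation}

\begin{lem}\label{rank}
If every $P_i$ is a boundary factor, then \eqref{H} holds.
\end{lem}

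\begin{proof}
Near a general point of $E\times\C^n$, the discriminant of $x\mapsto\prod_l(x-\lambda_{il})$ has no zero or pole off $y_1=0$. So the roots are convergent Puiseux series in $y_1$ with coefficients holomorphic in $(y_2,\dots,y_n,\zeta)$. The pole order $\nu_E$ extends to such series, and it is still not increased by $D_a$ or $\partial/\partial\zeta_b$. Gauss's lemma, applied to $\prod_l(1-t\lambda_{il})$, gives
\begin{equation}\label{gauss}
q_i=\sum_l\max\{\nu_E(\lambda_{il}),0\}.
\end{equation}

Comparing the terms of order $t$ in $K(tz,\bar\zeta)=\prod_iP_i(tz,\zeta)^{-b_i}$, we find $K_1(z,\bar\zeta)=\sum_{i,l}b_i\lambda_{il}$. Hence $\sum_{i,l}b_iH_{il}$ is a constant invertible matrix $C$, and
\[
J=\sum_{i,l}J_{il},\qquad J_{il}:=b_i\,JH_{il}\,C^{-1}.
\]
The matrix $J_{il}$ has rank at most $\rho_i$. Since $JH_{il}=(D_a\partial_{\zeta_b}\lambda_{il})$, its entries have pole order at most $\nu_E(\lambda_{il})$. So each minor of $J_{il}$ has pole order at most $\rho_i\max\{\nu_E(\lambda_{il}),0\}$. A minor of a sum of matrices is a signed sum of products of minors, one from each summand. Now \eqref{gauss} gives \eqref{H}.
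\end{proof}

Assume \eqref{H} for the rest of this section. Since $A=\sum_i b_iq_i-\Theta+\tau$, we get
\begin{equation}\label{key}
A\ \ge\ \sum_{i\in\mathcal B}q_i+\tau+\sum_{i\in\mathcal B}(b_i-\rho_i-1)q_i+\sum_{i\notin\mathcal B}b_iq_i .
\end{equation}
All terms on the right are nonnegative by Lemma \ref{exponent}, so $A\ge\delta$ by \eqref{R}. We call $E$ \emph{critical} if $A=\delta$. For a critical $E$,
\begin{equation}\label{critical}
\tau=0,\qquad\text{and}\qquad q_i>0\ \text{only if } i\in\mathcal B \text{ and } b_i=\rho_i+1 .
\end{equation}
The next lemma shows that critical divisors exist, and that there are enough of them to detect every polynomial.

\begin{lem}\label{enough}
Assume \eqref{H}. For every nonconstant polynomial $F(z)$ there is a critical $E$ with $\nu_E(F)\ge\delta_E$.
\end{lem}

\begin{proof}
Some derivative of $F$, possibly $F$ itself, has the form $\ell+c$ with $\ell$ a nonzero linear form. By \eqref{deriv} and \eqref{critical}, it suffices to treat $F=\ell$. Suppose that $\nu_E(\ell)<\delta_E$ for every critical $E$. Then $\delta_E+\nu_E(\ell)<2A_E$ for every $E$, critical or not. By \eqref{integrable},
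\begin{equation}\label{finite}
\int_{\C^n}|z|\,|\ell|\,k\,dV<\infty .
\end{equation}

Take a smooth partition of unity $\chi_1+\chi_2=1$ on $\PP^{n-1}$, with $\chi_1$ supported in the neighbourhood from \eqref{smooth} and with the support of $\chi_2$ disjoint from $Y$. Regard $\chi_j$ as a function on $\C^n\setminus\{0\}$. Then $u_j=\chi_j\ell k$ is locally Lipschitz on $\C^n$. Choose $v$ with $\ell(v)=1$ and put
\[
I_j(s)=\int_{s\Omega}\partial_vu_j\,dV .
\]

On the support of $\chi_1$ the function $\mu$ is smooth and has bounded gradient. The divergence theorem, the coarea formula and \eqref{finite} give
\[
\int_1^\infty s\,|I_1(s)|\,ds\lesssim\int_1^\infty s\int_{\{\mu=s\}}|u_1|\,d\sigma\,ds\lesssim\int_{\C^n}|z|\,|\ell|\,k\,dV<\infty .
\]

If $E$ meets the closure in $X$ of the support of $\chi_2$, then $E$ is not mapped into $Y$. So $A_E\ge2\delta_E+\tau_E$ by \eqref{R} and \eqref{key}, and in particular $3\delta_E+\tau_E<2A_E$. We have $|\partial_vu_2|\lesssim k\,(1+|z|\,|\partial_v\log k|)$. By \eqref{integrable} and \eqref{logk}, both $u_2$ and $(1+|z|^2)\,\partial_vu_2$ are integrable on $\C^n$. Hence $\int_{\C^n}\partial_vu_2\,dV=0$, and
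\[
\int_1^\infty s\,|I_2(s)|\,ds\le\int_1^\infty s\int_{\{\mu\ge s\}}|\partial_vu_2|\,dV\,ds\le\frac12\int_{\C^n}\mu^2\,|\partial_vu_2|\,dV<\infty .
\]

But Lemma \ref{trace} shows that $I_1(s)+I_2(s)$ is asymptotic to $\Vol(\Omega)\,s^{-2}$, so $\int_1^\infty s\,(I_1+I_2)\,ds$ diverges. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Remark (a) and Lemma \ref{rank}, it remains to show that \eqref{H} implies that $\Omega$ is symmetric. Consider the rational matrix
\[
G(z,\zeta)=-\sum_ib_i\left(\frac{\partial^2\log P_i}{\partial z_a\,\partial\zeta_b}\right),
\]
which is the matrix of $g$ when $\zeta=\bar z$.

\begin{pro}\label{einstein}
If \eqref{H} holds, then each $b_i$ is an integer, $\det G=c\prod_iP_i^{-b_i}$ for a constant $c>0$, and the entries of $G^{-1}$ are polynomials.
\end{pro}

\begin{proof}
As a polynomial in $\zeta$, each $P_i$ has a nonconstant coefficient. By Lemma \ref{enough}, $q_i>0$ for some critical $E$. Hence $b_i=\rho_i+1$ for every $i$, by \eqref{critical}.

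Near a general point of $\{P_i=0\}$, this hypersurface has the reduced equation $1-\lambda=0$ for a root $\lambda$, and $G$ differs by a holomorphic matrix from
\[
b_i\left(\frac{H}{1-\lambda}+\frac{\partial_z\lambda\,(\partial_\zeta\lambda)^{\mathsf T}}{(1-\lambda)^2}\right).
\]
By \eqref{euler}, this matrix has rank at most $\rho_i$. Its second summand has rank one, so its minors of size $j$ have poles of order at most $j+1$. Thus every minor of $G$ has a pole of order at most $\rho_i+1=b_i$ along $\{P_i=0\}$. It follows that
\begin{equation}\label{minors}
\Delta\cdot\prod_iP_i^{b_i}\ \text{is a polynomial for every minor } \Delta \text{ of } G .
\end{equation}

Let $B=\det G\cdot\prod_iP_i^{b_i}$ and let $E$ be critical. Write $P_i=y_1^{-q_i}U_i$, where $U_i$ is holomorphic and not divisible by $y_1$. The entries of $JG$ are
\[
-\sum_ib_i\,D_a\!\left(\frac{\partial_{\zeta_b}U_i}{U_i}\right).
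\]
They have no pole along $E$, and those with $a=1$ vanish along $E$. Hence $\nu_E(\det JG)\le-1$, and
\[
\nu_E(B)\le\sum_ib_iq_i-\nu_E(\det J)-1=A-1<\delta .
\]
By Lemma \ref{enough}, the coefficients of $B$ as a polynomial in $\zeta$ are constants. Since $B(tz,\zeta)=B(z,t\zeta)$, the polynomial $B$ is the constant $\det G(0,0)>0$. The last assertion now follows from \eqref{minors} and Cramer's rule.
\end{proof}

We use Hulin's continuation theorem \cite[Proposition 4.5]{Hu}: a germ of a complex submanifold of $\PP^m$ whose induced metric is Einstein extends to a holomorphic isometric immersion of a connected complete K\"ahler--Einstein manifold. The polarization on $M\times\overline M$ below goes back to Calabi \cite{Ca}; see also Lee \cite{Le}.

\begin{pro}\label{symmetric}
If \eqref{H} holds, then $\Omega$ is a bounded symmetric domain.
\end{pro}

\begin{proof}
The matrix of $g^*$ is $G(-z,\bar z)$, and its determinant is $ck(z)$ by Proposition \ref{einstein}. Since $-\log k$ is a potential of $g^*$, this metric is Einstein with positive constant. By Hulin's theorem, the germ of $[1:f]$ at $0$ extends to a holomorphic isometric immersion $\iota=[Z_0:\dots:Z_m]$ of a connected complete K\"ahler--Einstein manifold $M$. This manifold is compact by Myers' theorem and simply connected by \cite{Ko}.

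Let $M_0=\{Z_0\ne0\}$. The coordinates $z_b$ are linear combinations of the $f_a=Z_a/Z_0$, so they extend to a holomorphic map $z\colon M_0\to\C^n$. By the identity theorem, $\iota=[1:f\circ z]$ on $M_0$. Since $\iota$ is an immersion, $z$ is a local biholomorphism.

On $M\times\overline M$ consider the meromorphic tensor
\[
\mathcal G=\partial_x\bar\partial_{x'}\log\sum_aZ_a(x)\overline{Z_a(x')} .
\]
It restricts to the metric on the diagonal, so $\mathcal G^{-1}$ is holomorphic near the diagonal. On $M_0\times\overline{M_0}$, the tensor $\mathcal G$ is the pullback of $\alpha G(-z,\zeta)$, so $\mathcal G^{-1}$ is holomorphic there too, by Proposition \ref{einstein}. A component of its polar divisor must therefore have the form $W\times\overline M$ or $M\times\overline W$. Any such set meets the diagonal, so there are no poles. For fixed $x'$, the columns of $\mathcal G^{-1}(\cdot,x')$ are then holomorphic vector fields on $M$ that span the tangent space at $x'$. Hence the identity component of the automorphism group is transitive on $M$.

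By Matsushima's theorem \cite{Ma}, this group is the complexification of the identity component of the isometry group, which is thus a maximal compact subgroup. By Montgomery's theorem \cite{Mo}, if a connected Lie group is transitive on a compact simply connected manifold, then so is a maximal compact subgroup. So $M$ is homogeneous as a Riemannian manifold.

The map $z\mapsto-z$ is an isometry of $g^*$. Hence the covariant derivative of the curvature of $g^*$ vanishes at $0$, and by homogeneity everywhere. This is an identity among the derivatives of the potential, and it persists when $\bar z$ is replaced by the independent variable $\zeta$. It is unaffected by changing the sign of $z$ and of the potential. Thus $g$ is locally symmetric. Since $g$ is complete and the balanced domain $\Omega$ is simply connected, the geodesic symmetries are globally defined. They are holomorphic because $g$ is K\"ahler.
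\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Proofs of Theorem \ref{second} and Corollary \ref{cartan}}

By Proposition \ref{symmetric}, we only have to verify \eqref{H} in each case. Fix $E$, and let $[e]$ be the image of a general point of $E$. The entries in column $b$ of $J$ have pole order at most $\nu_E(z_b)$. So in any linear coordinates,
\begin{equation}\label{columns}
\Theta\le\sum_b\max\{\nu_E(z_b),0\}\le n\delta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{second}, case 1)]
By Lemma \ref{basic}, $\Omega$ is a component of $\{Q(z,\bar z)\neq0\}$, so $\partial\Omega$ is semialgebraic. A $C^\infty$ semialgebraic function is real-analytic \cite[Proposition 8.1.8]{BCR}. Hence the given subset of $\partial\Omega$ is a connected real-analytic hypersurface. Some factor $P_i$ vanishes on an open set of its strongly pseudoconvex points, and $\rho_i=n$ by Lemma \ref{exponent}. By analyticity and density, $P_i$ vanishes on all of $\partial\Omega$. Thus $P_i(e,\cdot)$ is nonconstant, $q_i\ge\delta$, and $\Theta\le n\delta\le\rho_iq_i$.
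\end{proof}

\begin{proof}[Proof of Theorem \ref{second}, case 2)]
Each $P_i$ is invariant under the torus, so it is a polynomial in the products $t_b=z_b\zeta_b$. For $i\in\mathcal B$, let $S_i$ be the set of indices $b$ such that $P_i$ contains a monomial $t_b^j$ with $j\ge1$. Then $\max\{\nu_E(z_b),0\}\le q_i$ for $b\in S_i$. By \eqref{nonconst}, applied to the coordinate vectors, the sets $S_i$ cover $\{1,\dots,n\}$. In view of \eqref{columns}, it suffices to prove that $|S_i|\le\rho_i$.

Write $P_i=\sum_\kappa c_\kappa t^\kappa$ with all $c_\kappa\neq0$. For $u\in\mathbb R^n$ not orthogonal to all the exponents $\kappa$, let $P^u$ be the sum of the terms with $\kappa\cdot u=0$. There are finitely many such polynomials. Each has constant term $1$ and is invariant under the group $z_b\mapsto e^{su_b}z_b$. Its normalized irreducible factors are then invariant too, while $P_i$ is not. So $P_i$ does not divide $P^u$, and the resultant in $x$ of $P_i(xz,\zeta)$ and $P^u(xz,\zeta)$ is nonzero. We may therefore choose a point $p$ as in Lemma \ref{exponent}, with no zero coordinate, such that $P^u(p,\bar p)\ne0$ for every such $u$.

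Near $\xi=(\log|p_b|^2)_b$, the logarithmic image of $\partial\Omega$ is a hypersurface of $\mathbb R^n$ whose second fundamental form has constant rank $\rho_i-1$. Such a hypersurface contains a neighbourhood of $\xi$ in an affine subspace of dimension $n-\rho_i$, namely the fibre of its Gauss map \cite{CL}. If $u$ is parallel to this subspace, then
\[
\sum_\kappa c_\kappa e^{\kappa\cdot\xi}e^{s\,\kappa\cdot u}=0\qquad\text{for small } s .
\]
So the terms with $\kappa\cdot u=0$ sum to zero. By the choice of $p$, the vector $u$ is orthogonal to all the exponents. The exponents thus span a space of dimension at most $\rho_i$, and $|S_i|\le\rho_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}, case 3)]
We have $\rho_i\ge1$ by \eqref{euler}. So \eqref{R} and \eqref{columns} give \eqref{H} unless $[e]\in Y$, which we now assume. Choose linear coordinates with $z_2(e)=0$, and put $\theta=\max\{\nu_E(z_2),0\}\le\delta$. Then $\Theta\le\delta+\theta$.

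Every nonzero linear form has pole order at least $\nu_E(z_2)$, and a binary form is a product of linear forms. Hence $q_i\ge\theta$ for every $i$. By \eqref{nonconst}, $q_i\ge\delta$ for some $i\in\mathcal B$. So \eqref{H} holds if there are at least two boundary factors, or if there is just one and it has $\rho_i=2$.

It remains to exclude the case where $R$ is irreducible and its roots have Hessians of rank one. Since $[e]\in Y$, the root $\lambda$ that equals $\mu(e)^2$ at $(e,\bar e)$ is simple. So it is holomorphic near $(e,\bar e)$, and $\lambda(e,\zeta)=-R_1(e,\zeta)$ is linear in $\zeta$. The polynomial $\overline{R(\bar\zeta,\bar z)}$ is also a boundary factor of $Q$, so it equals $R$. Hence $\lambda(z,\bar e)$ is linear in $z$.

Since $H$ has rank one, \eqref{euler} gives $\lambda H=\partial_z\lambda\,(\partial_\zeta\lambda)^{\mathsf T}$. That is, the mixed Hessian of $\log\lambda$ vanishes. Therefore $\lambda=\ell_1(z)\ell_2(\zeta)$ with linear forms $\ell_1,\ell_2$, and $R=1-\lambda$ by irreducibility. This contradicts \eqref{nonconst} on the kernel of $\ell_1$.
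\end{proof}

\begin{proof}[Proof of Corollary \ref{cartan}]
The necessity was recalled in the introduction. Conversely, suppose that $K=N^{-\gamma}$ as stated. Then $\gamma^{-1}g^*$ is finitely projectively induced and $Q=N$. By Lemma \ref{basic}, $N(z,\bar z)$ vanishes on $\partial\Omega$, so $N$ is a boundary factor. Theorem \ref{main} shows that $\Omega$ is symmetric. By Remark (a), each Cartan factor of $\Omega$ contributes its own irreducible factor to $Q$, so there is only one.
\end{proof}

\end{document}
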